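\documentclass[aps,pra,10pt]{revtex4-1}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Compact states in the nonlinear diamond chain: the exact spectral boundary and radiative instability beyond it}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We address the nonlinear stability of the single-cell compact localized state (CLS) in the diamond chain with the on-site cubic nonlinearity. This state was reported, on numerical grounds, to be stable at propagation constants $E>6.18$. First, its spectral problem is reduced to a quartic equation, which yields the exact boundary of spectral stability, $E_c\approx 6.2986$. We then prove that the CLS is orbitally unstable at all $E>0$ outside a set of total length smaller than $0.6$. Above $E_c$, the instability is driven by a negative-energy internal mode, which radiates through its $m$-th harmonic, with an odd $m$ that grows with $E$. For every such $m$, we construct exact solutions that leave the CLS according to the law $|z|^{-1/(2m-2)}$ at propagation distance $z\to-\infty$. The Fermi golden rule is not assumed: it is proved at each order, up to finitely many values of $E$.
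\end{abstract}

\maketitle

\section{Introduction}

Destructive interference allows lattices with a flatband (FB) to support compact localized states (CLSs), which occupy finitely many sites and have been observed in photonic and other settings \cite{review}. If all occupied sites carry equal intensities, a CLS remains an exact solution in the presence of on-site nonlinearity \cite{Danieli}. The central question is then whether it is stable.

For the diamond chain, Zegadlo, Dror, Hung, Trippenbach and Malomed \cite{source} excluded an antisymmetry-breaking bifurcation of the CLS, and concluded numerically that the single-cell state is stable at propagation constants $E>6.18$. The linear stability of CLSs in other chains was studied perturbatively and numerically in Ref.~\cite{Danieli}. More recently, Shi, Parker, Kevrekidis and Weinstein \cite{Shi} obtained a sharp criterion of nonlinear stability for defocusing lattices whose FB lies at the top of the spectrum. It does not apply to the chain of Ref.~\cite{source}, whose FB lies in the middle. They asked whether CLSs of such interior FBs are destabilized by coupling to radiation.

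A candidate mechanism is known. A harmonic of an internal mode may fall into the phonon band, and the ensuing emission obeys the nonlinear Fermi golden rule (FGR) \cite{Sigal,SW}. A mode of negative energy then grows \cite{Johansson,KPS}. For lattices, this was shown by formal expansions and simulations. Instability theorems for continuous Schr\"odinger equations \cite{Cuccagna,CM} assume that the FGR coefficient is nonzero. They also rely on dispersive estimates, which are problematic for a cubic nonlinearity in one dimension \cite{Germain}.

Our purpose is to answer the question of Ref.~\cite{Shi} for the diamond chain. We prove that the CLS is nonlinearly unstable on the whole semi-axis $E>0$, except possibly on a set of total length below $0.6$. This requires treating resonances of arbitrarily high order. Section II solves the spectral problem and states the result. Section III proves the FGR at all orders. The solution that leaves the CLS is constructed in Section IV, and Section V summarizes the work. No simulations are used, and the decimals quoted below are values of explicit algebraic expressions.

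\section{The single chain: exact spectral results}

\subsection{The formulation}

With the nonlinearity coefficient scaled to $1$, the model is \cite{source}
\begin{align}
&ia_n'+b_n+b_{n+1}+|a_n|^2a_n=0,\qquad ic_n'+b_n+b_{n+1}+|c_n|^2c_n=0,\notag\\
&ib_n'+a_n+a_{n-1}+c_n+c_{n-1}+|b_n|^2b_n=0, \label{model}
\end{align}
where the prime stands for $d/dz$ and $\Psi=(a,b,c)\in\ell^2$. The CLS is $e^{iEz}\Psi_E$, where $\Psi_E$ has $a_0=-c_0=\sqrt E$ and vanishes elsewhere. Let
\[
\mathrm{dist}(\Psi)=\min_\alpha\|\Psi-e^{i\alpha}\Psi_E\|_{\ell^2}.
\]
The CLS is \emph{orbitally stable} if $\sup_{z\ge0}\mathrm{dist}(\Psi(z))\to0$ as $\mathrm{dist}(\Psi(0))\to0$. A CLS occupying several cells is never stable in this sense, because a small change of the amplitude in one cell makes the cells dephase. We therefore consider only $\Psi_E$.

Define
\[
J=\sqrt2,\qquad \psi_{2n}=(a_n+c_n)/J,\qquad \psi_{2n-1}=b_n,\qquad d_n=(a_n-c_n)/J,
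\]
and $(\Delta\psi)_x=J(\psi_{x+1}+\psi_{x-1})$. The spectrum of $\Delta$ is the phonon band $[-2J,2J]$. The subspace in which $\psi_{-x}=\psi_x$ and $d_n=0$ for $n\neq0$ is invariant. On it, with $d=d_0$,
\begin{align}
&i\psi_x'+(\Delta\psi)_x+\beta_x|\psi_x|^2\psi_x=0\qquad(x\ge1),\label{tail}\\
&i\psi_0'+(\Delta\psi)_0+\tfrac12\left[(|\psi_0|^2+2|d|^2)\psi_0+d^2\psi_0^*\right]=0,\label{center}\\
&id'+\tfrac12\left[(|d|^2+2|\psi_0|^2)d+\psi_0^2d^*\right]=0,\label{deq}
\end{align}
where $\beta_x=[3-(-1)^x]/4$. The CLS is $\psi=0$, $d=\sqrt{2E}e^{iEz}$. Even sequences will be specified at $x\ge0$, while $\sum_x$ runs over $\mathbb Z$.

\subsection{The boundary of spectral stability}

Let $\mathcal L$ be the bounded real-linear operator obtained by linearizing the full system (\ref{model}) around the CLS in the rotating frame. The variables $d_n$ decouple and contribute only the frequencies $0$ and $\pm E$. For $\psi=e^{iEz}(ue^{-i\Omega z}+\tilde u^*e^{i\Omega^*z})$, the eigenvalue problem is $L(\Omega)(u,\tilde u)=0$, with
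\begin{equation}
L(\Omega)\binom{u}{\tilde u}=\binom{(\Delta-E+\Omega)u+E\delta_{x0}(2u+\tilde u)}{(\Delta-E-\Omega)\tilde u+E\delta_{x0}(2\tilde u+u)}.\label{L}
\end{equation}
As in Ref.~\cite{Shi}, we exploit the finite rank of the potential. For $\nu$ outside the band,
\[
(\nu-\Delta)^{-1}\delta_{x0}=\frac{\lambda(\nu)^{|x|}}{g(\nu)},\qquad g(\nu)=\sqrt{\nu^2-8},\qquad \lambda(\nu)=\frac{\nu-g(\nu)}{2J},
\]
with $g\sim\nu$ at infinity. Put $g_\pm=g(E\pm\Omega)$. If $E\pm\Omega$ lie outside the band, $L(\Omega)$ is invertible unless
\begin{equation}
\mathcal D(\Omega)\equiv(g_--2E)(g_+-2E)-E^2=0,\label{D}
\end{equation}
in which case $\Omega$ is an eigenvalue.

Define $y$ by $g_-+g_+=2E(1-y)$. Equation (\ref{D}) becomes $g_-g_+=E^2(1-4y)$. The identities $g_+^2+g_-^2=2E^2+2\Omega^2-16$ and $g_+^2-g_-^2=4E\Omega$ then give
\begin{equation}
\Omega^2=8+2E^2y^2,\qquad \Phi(y)\equiv y^4-5y^2+2y=8/E^2.\label{quartic}
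\end{equation}
Conversely, each root $y\in(0,1/4)$ produces an eigenvalue, with
\begin{equation}
\xi=\sqrt{y(y+2)},\qquad \Omega=E(1-y)\xi<E,\qquad g_\pm=E(1-y\pm\xi)>0.\label{param}
\end{equation}
The zeros of $\Phi$ are $-1-\sqrt2$, $0$, $\sqrt2-1$ and $2$. Its only local maximum is at the root $y_c\approx0.203364$ of $2y^3-5y+1=0$. We set
\begin{equation}
E_c=\sqrt{8/\Phi(y_c)}\approx6.2986.\label{Ec}
\end{equation}
At $E\ge E_c$ all four roots $y$ are real, hence all spectral frequencies $\Omega$ are real.

At $E<E_c$ there is a root with $\mathrm{Im}\,y>0$, which depends continuously on $E$ and tends to $y_c$ as $E\to E_c$. It is never purely imaginary, since $\mathrm{Im}\,\Phi(it)=2t$, so $\Omega^2$ is never real. Continue the expressions (\ref{param}) along this root. They satisfy $g_\pm^2=(E\pm\Omega)^2-8$ and lie on the correct branches at $E=E_c$. They stay on these branches because $E\pm\Omega$ never meets the band. Thus, \emph{the CLS is spectrally stable if and only if $E\ge E_c$}.

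\subsection{The internal mode and the resonance windows}

Let $E>E_c$, and let $\Omega>0$ be a zero of $\mathcal D$ with $E-\Omega$ outside the band. The case $E-\Omega<-2J$ is impossible: $g_-g_+<0$ would imply $y>1/4$, while $g(\Omega+E)-g(\Omega-E)>2E$ would imply $y<0$. Therefore $0<g_\pm<E\pm\Omega$, so that $0<y<1/4$. On this interval $\Omega^2=8+16y/(2-5y+y^3)$ increases with $y$, and
\begin{equation}
8<\Omega^2<14.\label{range}
\end{equation}

From now on, $y$ is the root in $(0,y_c)$ and $\omega$ is its eigenfrequency. The function $\omega(E)$ is analytic and decreases to $\sqrt8$ as $E\to\infty$. The eigenvector $(u,\tilde u)=(u_1,u_{-1})$ is
\[
u_{1,x}=\lambda(E-\omega)^x,\qquad u_{-1,x}=-(1+y+\xi)\lambda(E+\omega)^x.
\]
Using $\sum_x\lambda^{2|x|}=\nu/g$ and Eq.~(\ref{param}), we find
\begin{equation}
K\equiv\sum_x(u_{-1,x}^2-u_{1,x}^2)=\frac{2\xi(1+y+\xi)(1-5y+2y^3)}{1-4y}>0.\label{K}
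\end{equation}
This sign means that the mode has negative energy relative to the phonons.

The $j$-th harmonic has propagation constant $\nu_j=E-j\omega$. Equations (\ref{tail})--(\ref{deq}) are invariant under $\psi\to-\psi$, so the mode generates only odd harmonics in $\psi$ and even ones in $d$. Accordingly, we define the \emph{resonance windows}
\begin{equation}
I_m=\{E>E_c:\ |E-m\omega(E)|<\sqrt8\},\qquad m=3,5,7,\dots\label{windows}
\end{equation}
They are bounded intervals because $d\nu_m/dE\ge1$, and their closures are disjoint because $\omega>\sqrt8$. The closures do not contain $E_c$, where $\nu_3\approx-3.78$. The first two windows are $I_3\approx(6.57,11.47)$ and $I_5\approx(11.56,17.07)$.

The gap between $I_m$ and $I_{m+2}$ begins at a point $E>(m+1)\sqrt8$. There $\Phi(y)<1/16$, so $y<0.035$ and hence $y<4.4/E^2$. The length of the gap is at most
\[
2(\omega-\sqrt8)\le\frac{2E^2y^2}{\sqrt8}<\frac{14}{E^2}<\frac{7}{4(m+1)^2}.
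\]
These bounds add up to less than $0.29$. The initial gap $[E_c,\inf I_3]$ is shorter than $0.3$, since $y=0.144$ gives $E<6.59$ and $\nu_3\approx-2.81>-\sqrt8$.

\subsection{The instability theorem}

\noindent\textbf{Theorem.} \textit{The CLS is orbitally unstable at all $0<E<E_c$, and at all but finitely many $E$ in each window $I_m$. The remaining values of $E>0$ form a set of measure smaller than $0.6$.}

\textit{At each nonexceptional $E\in I_m$, Eqs.~(\ref{model}) have an exact solution such that, as $z\to-\infty$,}
\begin{equation}
C^{-1}|z|^{-\gamma}\le\mathrm{dist}(\Psi(z))\le C|z|^{-\gamma},\qquad\gamma=\frac1{2m-2},\label{law}
\end{equation}
\begin{equation}
\psi_0=\left(\frac{\gamma}{\Gamma|z|}\right)^{\gamma}e^{i\alpha}\left[e^{-i\theta}-(1+y+\xi)e^{i\theta}\right]+O(|z|^{-2\gamma}).\label{profile}
\end{equation}
\textit{Here $\alpha'\to E$, $\theta'\to\omega$, and $\Gamma>0$ is given by Eq.~(\ref{Gamma}).}

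\medskip
A solution that approaches the orbit of the CLS as $z\to-\infty$, without lying on it, proves instability: its values at large negative $z$ serve as initial data. The following observation reduces the task to finding an approximate solution.

\medskip
\noindent\textbf{Lemma.} \textit{Let $\|e^{\mathcal Lz}\|\le Ce^{p'z}$ for $z\ge0$, and let $p>p'>0$. Suppose that $\Psi_{\rm app}=e^{i\alpha}(\Psi_E+o(1))$, with $\alpha'=E+o(1)$, satisfies Eqs.~(\ref{model}) up to an error $O(e^{pz})$ in $\ell^2$ as $z\to-\infty$. Then there is an exact solution $\Psi=\Psi_{\rm app}+O(e^{pz})$.}

\medskip
Indeed, put $\Psi=\Psi_{\rm app}+e^{i\alpha}\Upsilon$. Then $\Upsilon'=\mathcal L\Upsilon+\mathcal G(z,\Upsilon)$, where $\mathcal G(z,0)=O(e^{pz})$ and $\mathcal G$ has Lipschitz constant $o(1)+O(\|\Upsilon\|)$. For large negative $z_0$, the map
\[
\Upsilon\mapsto\int_{-\infty}^ze^{\mathcal L(z-t)}\mathcal G(t,\Upsilon(t))\,dt
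\]
is a contraction of a ball in the norm $\sup_{z\le z_0}e^{-pz}\|\Upsilon\|$. This proves the Lemma.

At $E<E_c$, let $p_1>0$ be the largest growth rate among the finitely many unstable eigenvalues. The CLS plus the corresponding linear mode has error $O(e^{2p_1z})$. The Lemma with $p=2p_1$ and $p'=3p_1/2$ proves instability.

At $E>E_c$ the spectrum of the bounded operator $\mathcal L$ is imaginary, so any $p'>0$ is allowed. It thus suffices to find an approximate solution obeying Eqs.~(\ref{law}) and (\ref{profile}) whose error decays exponentially, \emph{at any rate, however small}.

\section{Harmonics of the internal mode: the golden rule at all orders}

\subsection{The setting}

Let $E\in I_m$, and write
\[
\nu_m=2J\cos k,\qquad 0<k<\pi,\qquad v=2J\sin k,
\]
so that $v$ is the group velocity. The leading coefficient of each harmonic is found by treating the fields and their conjugates as independent formal series in $\zeta=e^{-i\omega z}$,
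\begin{equation}
(\psi,d)=e^{iEz}\sum_{j=0}^m\zeta^ju_j,\qquad(\psi^*,d^*)=e^{-iEz}\sum_{j=0}^m\zeta^ju_{-j}^*,\label{series}
\end{equation}
and solving Eqs.~(\ref{tail})--(\ref{deq}) and their conjugates modulo $\zeta^{m+1}$. For odd $j$, $u_j$ is an even sequence belonging to $\psi$. For even $j$, it is a number belonging to $d$, with $u_0=\sqrt{2E}$. At $j\ge2$,
\begin{equation}
L_j(u_j,u_{-j}^*)=-(S_j,\tilde S_j),\label{recursion}
\end{equation}
where the sources are on-site cubic polynomials in the lower coefficients, and
\[
L_j=L(j\omega)\quad(j\text{ odd}),\qquad L_j=\begin{pmatrix}E+j\omega&E\\E&E-j\omega\end{pmatrix}\quad(j\text{ even}).
\]

For sources $O(e^{-\sigma x})$ with sufficiently small $\sigma>0$, the kernel $\lambda^{|x|}/g$ gives three solvability properties.

(i) For $j\ge2$, $j\ne m$, the inverse of $L_j$ preserves this decay and has norm $O(1/j)$. Indeed, for even $j$ the determinant is $-j^2\omega^2$. For odd $j$, both $\nu_{\pm j}$ lie outside the band, and $\mathcal D(j\omega)\neq0$ by Eq.~(\ref{range}).

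(ii) For $j=m$, we use the outgoing kernel, with $\lambda=e^{ik}$ and $g_-=-iv$. Again $\mathcal D\ne0$, because $\mathrm{Im}\,\mathcal D=0$ forces $g_+=2E$, and then $\mathcal D=-E^2$. The solution is a multiple of $(e^{ikx},0)$ plus a part $O(e^{-\sigma x})$, both bounded in terms of the source.

(iii) The real symmetric operator $L_1$ has a one-dimensional kernel. A decaying solution exists if the source is orthogonal to $(u_1,u_{-1})$. It is unique if its first component is required to vanish at $x=0$.

In particular, $u_{m,x}=Fe^{ikx}$ plus a decaying part. The FGR is the condition $F\ne0$ on this emission amplitude.

\subsection{Analytic continuation of the emission amplitude}

Keep $m$ fixed and let $E$ range over $[\inf I_m,\infty)$. All lower odd harmonics stay above the band, so their recursion is unchanged. To the right of $\overline{I_m}$, let $u_m$ be the decaying solution and put $F=\lim_{x\to\infty}\lambda^{-x}u_{m,x}$, with $\lambda=\lambda(\nu_m)$.

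Let $(Z,\tilde Z)$ be the even solution of $L_m(Z,\tilde Z)=0$ with $\tilde Z_x=E\lambda(\nu_{-m})^x$ and $Z_0=g_+-2E$. Each $Z_x$ follows from the three-term recurrence, and is therefore analytic in $E$, including at the edges of $I_m$. Away from the edges, $Z_x=Z_+\lambda^x+Z_-\lambda^{-x}$, and the equation at $x=0$ gives $2g_-Z_-=\mathcal D(m\omega)$. Summation by parts in Eq.~(\ref{recursion}) yields
\begin{equation}
\mathcal F(E)\equiv\sum_x(Z_xS_{m,x}+\tilde Z_x\tilde S_{m,x})=-2J\lim_{x\to\infty}(Z_xu_{m,x+1}-Z_{x+1}u_{m,x})=\mathcal D(m\omega)F.\label{Green}
\end{equation}

Near any point of $[\inf I_m,\infty)$, choose $\lambda_0$ with $\lambda(\nu_{m-2})<\lambda_0<|\lambda(\nu_m)|$. In a small complex neighborhood of that point, the lower harmonics are analytic and $O(\lambda_0^x)$. The sources are then $O(\lambda_0^{3x})$, while $Z_x=O(\lambda_0^{-x})$. Hence $\mathcal F$ is analytic in a neighborhood of the whole closed half-line. It remains to show that it is nonzero somewhere.

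\subsection{The pendulum limit}

Let $E\to\infty$ at fixed $m$. Rescale $\zeta$ so that $u_{1,0}=\sqrt{2E}$, which multiplies $F$ by a nonzero factor. All estimates in this subsection refer to the finitely many coefficients of the series in $\zeta$.

The substitution $\psi_x=\sqrt E(J/E)^xt_xe^{iEz}$ turns Eq.~(\ref{tail}) into
\[
t_x-t_{x-1}=\frac\omega E\zeta\partial_\zeta t_x+\frac2{E^2}t_{x+1}+\beta_x\left(\frac2{E^2}\right)^xt_x^2t_x^*,
\]
with a similar equation for $t^*$. In the norm $\sup_x2^{-x}|t_x|$, the left side is boundedly invertible for given $t_0$, and the right side is an $O(1/E)$ perturbation. Thus the coefficients of $t_x-t_0$ are polynomials in those of $t_0$ and $t_0^*$, with coefficients $O(2^x/E)$. In particular, $b_0=b_1=(a_0+c_0)/E$ to leading order.

Now write
\[
a_0=\sqrt{E+q_1}\,e^{i(Ez+\vartheta_1)},\qquad c_0=-\sqrt{E+q_2}\,e^{i(Ez+\vartheta_2)},
\]
with opposite exponents for the conjugates, where $q_i$ and $\vartheta_i$ are series without constant terms. Equations (\ref{model}) give $q_1'=-4\,\mathrm{Im}(a_0^*b_1)$ and $\vartheta_1'=q_1+2\,\mathrm{Re}(b_1/a_0)$, and likewise for $c_0$. Up to $O(1/E)$,
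\begin{equation}
\vartheta_i'=q_i,\qquad q_1'=-q_2'=-4\sin\vartheta,\qquad\vartheta=\vartheta_1-\vartheta_2.\label{pendulum}
\end{equation}
The linear frequencies of this system are $0,0,\pm\sqrt8$, and $\omega\to\sqrt8$. Hence the normalized first-order coefficients converge. At each order $j\ge2$ the limiting matrix is invertible, so by induction all coefficients converge to those of Eq.~(\ref{pendulum}).

The limiting series has $\vartheta_2=-\vartheta_1$ and $\vartheta''+8\sin\vartheta=0$. It is explicitly $\vartheta=4\arctan(-i\zeta/2)$, whence
\begin{equation}
\frac{\psi_0e^{-iEz}}{\sqrt{2E}}\to i\sin\frac\vartheta2=\frac{\zeta}{1-\zeta^2/4},\qquad\frac{u_{m,0}}{\sqrt{2E}}\to2^{1-m}.\label{limit}
\end{equation}
Summation by parts over $x\ge1$ gives
\[
F=u_{m,0}+\frac1J\sum_{x\ge1}\frac{\lambda^{-x}-\lambda^x}{\lambda^{-1}-\lambda}S_{m,x}.
\]
The fraction is at most $x(E/J)^{x-1}$, and $S_{m,x}=O(E^{3/2}(2J/E)^{3x})$. The sum is therefore $O(E^{-3/2})$, and $F\ne0$ at large $E$.

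By Eqs.~(\ref{range}) and (\ref{Green}), $\mathcal F\not\equiv0$, so it has finitely many zeros in the compact interval $\overline{I_m}$. \emph{The exceptional points of the Theorem are these zeros and the single point at which $\nu_m=0$.} At any other $E\in I_m$, we return to the normalization $u_{1,0}=1$ and define
\begin{equation}
\Gamma=mv|F|^2/K>0.\label{Gamma}
\end{equation}

\section{The solution leaving the compact state}

\subsection{The formulation}

Fix a nonexceptional $E\in I_m$ and put $\nu=\nu_m$. Note that $\gamma\le1/4$. To reach exponential accuracy, we represent slowly varying quantities by truncated Laplace integrals, a standard device of Borel summation \cite{Costin}:
\begin{equation}
f(z)=f_\infty+\int_0^{p_0}e^{pz}\hat f(p)\,dp,\qquad z<0,\quad 0<p_0\le1.\label{Laplace}
\end{equation}
Until Section IV\,E we work with the pairs $(f_\infty,\hat f)$ themselves. Their product is the convolution restricted to $p<p_0$, with $f_\infty$ treated as a point mass at $p=0$. The derivative $\partial$, which represents $d/dz$, is multiplication by $p$ and obeys the Leibniz rule.

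For $a\ge0$, let $\mathcal A_a$ be the space of elements \emph{of order $a$}, with norm
\begin{equation}
\|f\|_a=\sup_{0<q\le p_0}q^{-a}\Big(|f_\infty|+\int_0^q|\hat f|\,dp\Big).\label{norm}
\end{equation}
It follows directly that
\begin{equation}
\|f_1f_2\|_{a+a'}\le\|f_1\|_a\|f_2\|_{a'},\qquad\|\partial f\|_{a+1}\le\|f\|_a,\qquad\|f\|_a\le p_0^{a'}\|f\|_{a+a'}.\label{rules}
\end{equation}
The power $|z|^{-a}$ is represented by $\tau^a\in\mathcal A_a$, with density $p^{a-1}/(a-1)!$. Summation over dyadic intervals shows that division by $p$ maps $\mathcal A_{1+\gamma}$ boundedly into $\mathcal A_\gamma$. It also shows that $(\partial-\tau)r=f$ is solved by
\begin{equation}
\hat r(p)=\frac{\hat f(p)}p-\int_p^{p_0}\frac{\hat f(q)}{q^2}\,dq,\qquad\|r\|_\gamma\le C\|f\|_{1+\gamma}.\label{inverse}
\end{equation}

For the radiation we need spaces $\mathcal B_a$, whose densities $\hat f(p,x)$ are entire functions of $x$, while $f_\infty$ is independent of $x$. Their norm is (\ref{norm}) with $|\hat f|$ replaced by
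\[
f^\sharp(p)=\sup_{x\in\mathbb C}e^{-ph(x)}|\hat f(p,x)|,\qquad h(x)=(|x|/2-\mathrm{Re}\,x)/v.
\]
The rules (\ref{rules}) still hold. Complex conjugation is defined at real $x$ and continued analytically. Evaluation at any $x\ge0$ maps $\mathcal B_a$ into $\mathcal A_a$ with norm at most $1$.

Since $h$ is Lipschitz, Cauchy's estimate on a disk of radius $1/p$ gives $(\partial_xf)^\sharp\le Cpf^\sharp$. Thus $\partial_x$ raises the order by $1$, and the differences $\delta_\pm f=f(x\pm1)-f(x)$ have convergent Taylor expansions. For $s=x/v-z$, the power $s^{-a}$ is represented in $\mathcal B_a$ by the density $e^{-px/v}p^{a-1}/(a-1)!$.

The transport equation $(\partial+v\partial_x)f=f_1$ is solved by
\[
\hat f(p,x)=e^{-px/v}\hat f(p,0)+\frac1v\int_0^xe^{-p(x-x')/v}\hat f_1(p,x')\,dx'.
\]
Integrating along the straight segment, we obtain
\begin{equation}
f^\sharp\le|\hat f(p,0)|+2f_1^\sharp/p.\label{transport}
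\end{equation}

Below, $O_a$ denotes a function of the unknowns and data whose values have order $a$, and which is bounded and Lipschitz on any given ball, uniformly for sufficiently small $p_0$. We shall use the following \emph{contraction principle}. Suppose that the linear part of a system has a right inverse bounded uniformly in $p_0$, and that the remainder in each equation has order higher by at least $\gamma$. By Eq.~(\ref{rules}), the remainder and its Lipschitz constant are then $O(p_0^\gamma)$. Hence, for small $p_0$, the system has a solution that is bounded and Lipschitz in the data.

\subsection{The outgoing nonlinear wave}

We first solve Eq.~(\ref{tail}) by itself. With $\epsilon=(-1)^x$ and $\rho_0=(\gamma/\Gamma)^\gamma$, take
\begin{equation}
W_x=F\rho_0^ms^{-m\gamma}\exp\left[i(\nu z+kx+\chi)+R+\epsilon Y\right].\label{W}
\end{equation}
Here $\chi$ is real with $\partial\chi\in\mathcal B_\gamma$, while $R\in\mathcal B_\gamma$ and $Y\in\mathcal B_{1+\gamma}$. The density of $\chi$ need not be integrable at $p=0$, since only its derivatives and differences enter. At $x=0$ we prescribe $\partial\chi=\nu_*$ and $R=R_*$, with data $\nu_*,R_*\in\mathcal A_\gamma$ and $\nu_*$ real.

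The phase is determined by the eikonal equation $\nu+\partial\chi=2J\cos(k+\partial_x\chi)$, which has the form $(\partial+v\partial_x)\chi=O_{2\gamma}$. Multiplying Eq.~(\ref{transport}) by $p$, we see that the contraction principle solves it in the norm $\|\partial\chi\|_\gamma$.

Divide Eq.~(\ref{tail}) by $W_x$ and subtract the eikonal equation. Since $2m\gamma=1+2\gamma$, the result is
\begin{equation}
i\Big(\frac{m\gamma}s+\partial R+\epsilon\partial Y\Big)+J\sum_\pm e^{\pm i(k+\partial_x\chi)}(e^{\Lambda_\pm}-1)+\frac{3-\epsilon}4\frac{|F|^2\rho_0^{2m}}{s^{1+2\gamma}}e^{2\mathrm{Re}(R+\epsilon Y)}=0,\label{exterior}
\end{equation}
where
\[
\Lambda_\pm=i(\delta_\pm\chi\mp\partial_x\chi)-m\gamma\ln\Big(1\pm\frac1{vs}\Big)+\delta_\pm R-\epsilon(2Y+\delta_\pm Y).
\]
We impose it for both signs of $\epsilon$ and all complex $x$. Because
\[
\Lambda_\pm=\mp\frac{m\gamma}{vs}\pm\partial_xR+\frac i2\partial_x^2\chi-2\epsilon Y+O_2,
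\]
the terms of order $1$ cancel, leaving
\begin{equation}
i(\partial+v\partial_x)R-2\nu\epsilon Y=i\nu\Big(\frac{m\gamma}{vs}\partial_x\chi-\frac12\partial_x^2\chi\Big)+O_{1+2\gamma}.
\end{equation}
The half-sum over $\epsilon=\pm1$ is a transport equation for $R$. The half-difference determines $Y$, since $\nu\ne0$. The contraction principle thus gives $\chi$, $R$ and $Y$ as bounded Lipschitz functions of $(\nu_*,R_*)$.

\subsection{Matching the wave to the internal mode}

Introduce real unknowns $r,E_1,\omega_1\in\mathcal A_\gamma$ and a complex unknown $F_1\in\mathcal A_\gamma$. Set
\[
\rho=\rho_0\tau^\gamma e^r,\qquad\kappa=\gamma\tau+\partial r,\qquad\alpha'=E+E_1,\qquad\theta'=\omega+\omega_1,
\]
so that $\partial\rho=\kappa\rho$. Choose $\nu_*=E_1-m\omega_1$ and $R_*=mr+F_1$. With a suitable constant phase, $W_x=e^{i(\alpha-m\theta)}\rho^me^{i\Theta_x}w_x$, where
\[
\Theta_x=\chi(x)-\chi(0),\qquad w_x=Fe^{ikx}M_xe^{R(x)-mr+\epsilon Y(x)},\qquad M_x=(|z|/s)^{m\gamma}.
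\]

Since $0<m\gamma<1$, the binomial series expresses $1-M_x$ as a convex combination of positive integer powers of $x/(vs)$. The latter is the Laplace transform of the probability density $(x/v)e^{-px/v}$. Therefore $\|M_x\|_0\le2$ and $\|M_x-1\|_1\le x/v$. Identities among the explicit functions $M_x$, $s^{-a}$ and $|z|^{-a}$ remain valid in the algebra, by uniqueness of the Laplace transform. It follows that $w_x$ is bounded in $\mathcal A_0$ uniformly in $x$. We also have $\|\Theta_x\|_\gamma+\|R(x)-R(0)\|_{1+\gamma}\le Cx$.

Put $\phi_j=u_j-\delta_{jm}Fe^{ikx}$ for $|j|\le m$, and $\phi_j=0$ otherwise. Take $\sigma$ so small that $\phi_j=O(e^{-2\sigma x})$. The full ansatz is
\begin{equation}
(\psi,d)=e^{i\alpha}\sum_{j\in\mathbb Z}\rho^{n_j}e^{-ij\theta}U_j,\qquad U_j=\phi_j+e^{i\Theta}(V_j+\delta_{jm}w),\qquad n_j=\min(|j|,m).\label{ansatz}
\end{equation}
Even harmonics belong to $d$ and are located at $x=0$, where $\Theta=0$. We require $V_0$ to be real and $V_{1,0}=0$, so that $U_0$ is real and $U_{1,0}=1$. The corrections $V_j$ are measured by
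\[
\sum_j(1+|j|)\sup_xe^{\sigma x}\|V_{j,x}\|_\gamma,
\]
and the equations by the same norm without the factor $1+|j|$.

Let $T$ be the on-site trilinear form of Eqs.~(\ref{tail})--(\ref{deq}). The $j$-th harmonic of these equations is $\mathcal E_j=0$, where
\begin{equation}
\mathcal E_j=(i\partial+in_j\kappa-\nu_j-E_1+j\omega_1+\Delta)U_j+\sum_{j_1-j_2+j_3=j}\rho^{n_{j_1}+n_{j_2}+n_{j_3}-n_j}T(U_{j_1},U_{j_2}^*,U_{j_3}),\label{Ej}
\end{equation}
and $\Delta$ is omitted for even $j$. The exponent of $\rho$ is nonnegative. It vanishes only if two indices are zero, or if $|j|\le m$ and the nonzero numbers among $j_1,-j_2,j_3$ have the same sign.

Two real components of these equations will be replaced by balance laws, as in formal treatments of radiating modes \cite{Johansson}. Define
\[
N_j=\rho^{2n_j}\sum_x\left[|U_{j,x}|^2-\delta_{jm}(1-\delta_{x0})|w_x|^2\right],
\]
where $|f|^2=ff^*$. The localized action $P$ and the outgoing flux $\mathcal J$ are
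\begin{align}
P&=\sum_jjN_j=-K\rho^2(1+G_1),\notag\\
\mathcal J&=4J\rho^{2m}\,\mathrm{Im}(w_0^*e^{i\Theta_1}w_1)=2v|F|^2\rho^{2m}(1+G_2).\label{PJ}
\end{align}
The quantities $G_{1,2}$ are obtained by extracting explicit powers of $\rho$, so no division is involved. The eikonal equation gives $\Theta_1=-\nu_*/v+O_{2\gamma}$. Hence, up to $O_{2\gamma}$, $G_1$ is linear in $V_{\pm1}$, and $G_2$ is linear in $F_1$ and $\nu_*$.

We solve the modified system
\begin{gather}
\mathcal E_0=i\mu_0,\qquad\mathcal E_1=i\mu_1\delta_{x0},\qquad\mathcal E_j=0\quad(j\ne0,1),\label{modified}\\
\sum_j(m-j)N_j=2mE,\label{MR}\\
(2\kappa+\partial)(1+G_1)=2\gamma\tau e^{r/\gamma}(1+G_2),\label{balance}
\end{gather}
with additional real unknowns $\mu_0,\mu_1\in\mathcal A_\gamma$. Since $\Gamma\rho^{2m-2}=\gamma\tau e^{r/\gamma}$, Eq.~(\ref{balance}) implies $\partial P+m\mathcal J=0$.

To apply the contraction principle, divide the terms of $e^{-i\Theta}\mathcal E_j$ into three groups.

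(a) At $x\ge1$, the terms built from $w$ alone cancel, by Section IV\,B.

(b) Consider the other terms at $x\ge1$ that contain no factor $\phi$. By gauge invariance, $\Theta$ enters them only through $\partial\Theta$ and $\delta_\pm\chi$, which are $O_\gamma$ uniformly in $x$. The linear terms thus equal $(\Delta-\nu_j)V_j+O_{2\gamma}$, the factor $j$ in $j\omega_1V_j$ being absorbed by the norm. Each cubic term contains either at least two factors $V$, or one factor $V$ and at least $m$ factors $\rho$. It is therefore $O_{2\gamma}$.

(c) All remaining terms are located at $x=0$ or contain a factor $\phi=O(e^{-2\sigma x})$. In them we expand $e^{\pm i\Theta}$ and $w$. The coefficients and remainders grow at most like $(1+x)^Ce^{Cp_0^\gamma x}$, which the spare factor $e^{-\sigma x}$ absorbs. The terms of order $0$ cancel by the definition of the $u_j$.

The sums over harmonics are controlled by the convolution inequality in $\ell^1$. Consequently, Eqs.~(\ref{modified})--(\ref{balance}) take the form
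\begin{align}
2m\sqrt{2E}\,V_0&=O_{2\gamma},\notag\\
2EV_0-\sqrt{2E}\,E_1-i\mu_0&=O_{2\gamma},\notag\\
L_1(V_1,V_{-1}^*)+\omega_1(u_1,-u_{-1})-i\mu_1(\delta_{x0},0)&=H_1+O_{2\gamma},\label{triangular}\\
L_j(V_j+\delta_{jm}FF_1e^{ikx},V_{-j}^*)&=H_j+O_{2\gamma}\qquad(j\ge2),\notag\\
2(\partial-\tau)r&=2\gamma\tau(G_2-G_1)-\partial G_1+O_{1+2\gamma}.\notag
\end{align}
Each $H_j$ is a fixed localized multiple of $\tau^\gamma$ plus a bounded real-linear function of the unknowns in the preceding equations. Only finitely many $H_j$ are nonzero, and the linear function is absent for $j>m$. This follows from the above description of the terms in which the exponent of $\rho$ vanishes.

The linear part of Eqs.~(\ref{triangular}) is triangular. The first two lines determine $V_0$, $E_1$ and $\mu_0$. Pairing the third line with $(u_1,u_{-1})$ determines $K\omega_1+i\mu_1$, hence both real unknowns, after which property (iii) gives $V_{\pm1}$. Properties (i) and (ii) give the other $V_j$ and, because $F\ne0$, also $F_1$. These inverses have explicit, absolutely bounded kernels, so they act on $\mathcal A_\gamma$-valued sequences as well. Finally, Eq.~(\ref{inverse}) gives $r$. All bounds are independent of $p_0$, and the contraction principle solves the system. We now fix such a small $p_0$.

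\subsection{Removal of the auxiliary terms}

Let $l_j$ be an affine function of $j$. Multiply Eq.~(\ref{Ej}) by $2l_j\rho^{2n_j}U_j^*$, take the imaginary part, and sum over $j$ and $|x|\le X$. The cubic terms cancel after symmetrization, because $l_j+l_{j_2}=l_{j_1}+l_{j_3}$. The hopping terms reduce to fluxes at $\pm X$.

Subtract the corresponding identity for the wave $W$ on $1\le|x|\le X$. The difference of the fluxes at $\pm X$ tends to zero as $X\to\infty$, and we obtain
\begin{equation}
\partial\sum_jl_jN_j+l_m\mathcal J=2l_0U_0\mu_0+2l_1\rho^2\mu_1.
\end{equation}
For $l_j=j$, the left side vanishes by Eq.~(\ref{balance}), so $\rho^2\mu_1=0$. Multiplication by $\tau^{1-2\gamma}e^{-2r}$ gives $\tau\mu_1=0$, that is, $\int_0^p\hat\mu_1=0$ for all $p<p_0$. Hence $\mu_1=0$.

For $l_j=m-j$, the left side vanishes by Eq.~(\ref{MR}). Since $U_0$ is invertible, $\mu_0=0$. Thus all the equations $\mathcal E_j=0$ hold exactly in the algebra.

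\subsection{The exact solution}

Now replace each unknown by its function (\ref{Laplace}), keeping the explicit factors $|z|^{-\gamma}$ and $M_x$ in their exact form. Equation (\ref{ansatz}) then defines a differentiable function $\Psi_{\rm app}(z)$ at large negative $z$.

A product of functions (\ref{Laplace}) differs from the function representing their truncated product only by the part of the convolution with $p>p_0$. The difference is at most
\[
e^{p_0z}\prod_i\|f_i\|_0\quad\text{in }\mathcal A_0,\qquad e^{p_0z-p_0x/(2v)}\prod_i\|f_i\|_0\quad\text{in }\mathcal B_0\text{ at }x\ge0.
\]
These bounds extend termwise to absolutely convergent series. Truncating the explicit powers, the logarithms in $\Lambda_\pm$, and $M_x$ produces errors of the same respective sizes.

Consequently, the terms of group (a) leave a residual $O(e^{p_0z-p_0x/(2v)})$. The other terms carry a localized factor and leave $O(e^{p_0z-\sigma x/2})$. The total residual is $O(e^{p_0z})$ in $\ell^2$.

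Furthermore, $\rho=\rho_0|z|^{-\gamma}[1+O(|z|^{-\gamma})]$, and
\[
\sum_x|W_x|^2\le C\sum_{x\ge0}(|z|+x/v)^{-1-2\gamma}\le C'|z|^{-2\gamma}.
\]
Hence $\Psi_{\rm app}$ obeys Eq.~(\ref{profile}) and the upper bound in Eq.~(\ref{law}). The lower bound follows from Eq.~(\ref{profile}), whose bracket has modulus at least $y+\xi>0$. The Lemma, with $p=p_0$ and $p'=p_0/2$, supplies an exact solution with the same asymptotic form. This completes the proof of the Theorem.

\section{Conclusion}

We have shown that the single-cell CLS of the cubic diamond chain is spectrally stable precisely at $E\ge E_c\approx6.2986$, which corrects the numerical boundary $6.18$ of Ref.~\cite{source}. This boundary does not mark the onset of a half-line of nonlinear stability. The CLS is orbitally unstable at all $E>0$ outside a set of total length below $0.6$.

In the window $I_m$, the amplitude of the internal mode along the constructed solution obeys $\rho'\simeq\Gamma\rho^{2m-1}$. A suitable perturbation of size $\varepsilon$ therefore leaves a fixed neighborhood of the CLS after a distance of order $\varepsilon^{-(2m-2)}$, with $m\approx E/\sqrt8$. This distance is of order $\varepsilon^{-4}$ already in the first window, so the instability is easily missed in simulations.

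The Theorem does not decide nonlinear stability in the narrow gaps outside the windows, where no odd harmonic lies inside the band, or at the finitely many exceptional points of each window. The evolution after the solution has left the neighborhood of the CLS also remains open.

\begin{thebibliography}{99}
\bibitem{review} D. Leykam, A. Andreanov, and S. Flach, Adv. Phys. X \textbf{3}, 1473052 (2018).
\bibitem{Danieli} C. Danieli, A. Maluckov, and S. Flach, Low Temp. Phys. \textbf{44}, 678 (2018).
\bibitem{source} K. Zegadlo, N. Dror, N. V. Hung, M. Trippenbach, and B. A. Malomed, \textit{Single and double linear and nonlinear flatband chains: spectra and modes}, arXiv:1705.09084.
\bibitem{Shi} C. Shi, R. Parker, P. G. Kevrekidis, and M. I. Weinstein, \textit{Stability theory of flat band solitons in nonlinear wave systems}, arXiv:2511.05671.
\bibitem{Sigal} I. M. Sigal, Commun. Math. Phys. \textbf{153}, 297 (1993).
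\bibitem{SW} A. Soffer and M. I. Weinstein, Invent. Math. \textbf{136}, 9 (1999).
\bibitem{Johansson} M. Johansson and S. Aubry, Phys. Rev. E \textbf{61}, 5864 (2000).
\bibitem{KPS} P. G. Kevrekidis, D. E. Pelinovsky, and A. Saxena, Phys. Rev. Lett. \textbf{114}, 214101 (2015).
\bibitem{Cuccagna} S. Cuccagna, Physica D \textbf{238}, 38 (2009).
\bibitem{CM} S. Cuccagna and M. Maeda, \textit{On orbital instability of spectrally stable vortices of the NLS in the plane}, arXiv:1508.03146.
\bibitem{Germain} P. Germain, \textit{A review on asymptotic stability of solitary waves in nonlinear dispersive problems in dimension one}, arXiv:2410.04508.
\bibitem{Costin} O. Costin, \textit{Asymptotics and Borel Summability} (Chapman \& Hall/CRC, Boca Raton, 2008).
\end{thebibliography}

\end{document}
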